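\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pd}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\nb}{\bar\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\slN}{\mathfrak{sl}_N}

\begin{document}

\begin{center}
{\bf THE CLOSURE OF THE CONFINING BRANCH}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf ABSTRACT}
\end{center}
\noindent
We prove that the solutions of Hitchin's equations on a torus with nilpotent residues, which form Bochicchio's confining branch of $QCD$, are dense among all $SU(N)$ connections and Higgs fields for every fixed $N\ge2$. Density holds in $L^q$ exactly for $q<2$, for any prescribed nonzero Jordan type, and at the optimal rate $|D|^{-1/2}$ in the number of punctures. We also compute the Higgs energy that the approximation costs, exactly for $SU(2)$ and for holomorphic Higgs fields, and within a factor $\sqrt2$ in general.

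\section{Introduction}

In the dual superconductor picture of confinement, magnetic charge condenses and electric flux is carried by strings \cite{Ma,tH}. Bochicchio gave this picture a geometric form. After a fiberwise duality transformation, the gauge field on a product of two tori becomes a family of pairs, each consisting of a connection and a Higgs field on the first torus. He proposed to integrate over the pairs that solve Hitchin's equations \cite{Hi} away from a divisor $D$, and to let $D$ fill the torus \cite{B1}.

The main result of \cite{B2} is that the spectral cover of such a pair has no parabolic points exactly when the residues of the Higgs field are nilpotent. This locus is identified there with the confining branch, and with a hyper-K\"ahler reduction that is described as dense in the large-$N$ limit.

At a fixed divisor the locus is now well understood. Its analytic theory is due to Simpson \cite{S2} and its hyper-K\"ahler metric to Konno \cite{Ko}. Such metrics also exist for fixed non-nilpotent residues \cite{Na,BB}, so we take nilpotency as the defining condition. The Hitchin base and the generic spectral covers are described in \cite{BK,SWW}. The limit of small parabolic weights on a punctured sphere has recently been analysed in \cite{HHM,FY}.

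Much less is known when the divisor grows. The argument for density in \cite{B1,B2}, used again in \cite{B3}, is that sums of delta functions are dense among the values of the moment maps. This is a statement about the right-hand sides of a nonlinear system. It does not show that solutions exist or that they converge. We know of no proof of density, at finite or at large $N$.

Which fields, then, are limits of the confining branch, and at what cost?

We show in Section 2 that all fields are, and that no large-$N$ limit is needed. It is enough to use zero parabolic weights and residues in any one nonzero nilpotent orbit. We show in Section 3 that the limit keeps a trace of the punctures: the $L^2$ energy of the Higgs field acquires an extra term, an explicit convex function of the three moment maps.

The mechanism is the following. Near a nilpotent puncture of zero weight the fields behave as $1/(r\log r)$. This is the model solution of \cite{S2}, known in gauge theory as a rigid surface operator \cite{GW}. If its residue is small, it acts on all but exponentially short distances as a point source for all three moment maps. These sources span a convex cone that is the whole space, so a fine lattice of them can imitate any field. The extra term is analogous to the one found by Cioranescu and Murat in perforated domains \cite{CM}.

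Throughout, ``confining'' is only a name for the condition of \cite{B2}. Our theorems concern classical fields, and do not assert that $QCD$ confines.

\section{The density of the nilpotent locus}

In this section we approximate an arbitrary smooth field by exact solutions with nilpotent residues.

Let $T$ be a flat torus of area one with coordinate $z$, and put $\pd=\pd/\pd z$. For matrices, $|X|^2=\tr X^*X$, and $|X|_{\rm tr}$ is the trace norm. The norm of $L^q(T)$ is $\|\cdot\|_q$. A \emph{field} is a pair $x=(a,\phi)$ of functions $T\to\slN(\mathbb C)$. It defines the unitary connection $\nb=\pb+a$, $\nabla=\pd-a^*$ and the Higgs field $\phi\,dz$. The moment maps $\mu=(\mu_R,\mu_C)$ are
\begin{equation}
\mu_R=\pd a+\pb a^*+[a,a^*]+[\phi,\phi^*],\qquad \mu_C=\pb\phi+[a,\phi].
\end{equation}
They take values in the real vector space $\cV$ of pairs of traceless matrices whose first member is Hermitian. Hitchin's equations are $\mu=0$. Complex gauge transformations act by
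\[
g\cdot(a,\phi)=(gag^{-1}-\pb g\,g^{-1},\;g\phi g^{-1}),
\]
and they conjugate $\mu_C$.

Let $\cO\subset\slN$ be a nonzero nilpotent orbit and $D\subset T$ a finite set. We call a field $y$ \emph{confining of type $\cO$}, with divisor $D$, if the following hold.
\begin{itemize}
\item[(a)] $y\in L^2(T)$, and on $T\setminus D$ it is smooth and satisfies $\mu(y)=0$.
\item[(b)] $y=G\cdot(a',\phi')$, where $a'$ is smooth on $T$, and $\phi'$ is meromorphic for $\pb+a'$ with simple poles on $D$ and residues in $\cO$. The map $G:T\setminus D\to SL_N(\mathbb C)$ is smooth and grows at most as a power of $\log(1/|z-p|)$ at each $p\in D$.
\end{itemize}
These are tame harmonic bundles with zero weights, and they lie in the locus of \cite{B2}. Indeed, an eigenvalue $\lambda$ of the Higgs field is square integrable by (a). The meromorphic form $\lambda\,dz$ therefore has no poles on the normalized spectral cover.

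There are bounded cutoff functions that vanish near $D$ and tend to $1$ in $H^1$. Hence (a) implies $\mu(y)=0$ on all of $T$ in the sense of distributions. We call $y$ \emph{irreducible} if no nonzero traceless Hermitian endomorphism on $T\setminus D$ is parallel and commutes with its Higgs field.

\begin{theorem}
Let $N\ge2$, let $\cO$ be a nonzero nilpotent orbit, and let $x$ be a smooth field. There are an integer $J$ and, for all large $n$, irreducible confining fields $y_n$ of type $\cO$ with $Jn^2$ punctures, such that
\[
\sup_n\|y_n\|_2<\infty,\qquad \|y_n-x\|_q\le C_q/n\quad(1\le q<2).
\]
The rate is optimal. If $\mu_C(x)\not\equiv0$, there is $c>0$ such that $\|y-x\|_1\ge c\,k^{-1/2}$ for every field $y$ that is a smooth solution of $\mu=0$ away from $k\ge1$ points.
\end{theorem}

The range of $q$ is optimal too. The map $\mu$ is continuous from $L^2$ to distributions, so every strong $L^2$ limit of confining fields has $\mu=0$.

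We first decompose $\mu(x)$ into elementary sources. We then solve the complex equation exactly and the real one approximately, and finally remove the error.

\subsection*{The sources}

Choose $e\in\cO$ such that $h=[e,e^*]$ satisfies $[h,e]=2e$. This is possible because every nonzero nilpotent orbit comes from a unitary representation of $SU(2)$. Let $C_\cO\subset\cV$ be the $SU(N)$ orbit of $(-h,e)$, and put
\[
\sigma_\cO(\mu)=\min\Big\{\sum_j m_j:\ \mu=\sum_j m_jc_j,\ m_j\ge0,\ c_j\in C_\cO\Big\}.
\]

\begin{lemma}
The function $\sigma_\cO$ is finite, sublinear and continuous. Given a smooth map $\mu:T\to\cV$ and $\epsilon>0$, there are elements $(-h_j,e_j)\in C_\cO$, $1\le j\le J$, that span $\cV$, and smooth functions $\rho_j>0$, such that
\begin{equation}\label{dec}
\mu_R=-\sum_j\rho_jh_j,\qquad \mu_C=\sum_j\rho_je_j,\qquad \sum_j\rho_j\le\sigma_\cO(\mu)+\epsilon .
\end{equation}
\end{lemma}

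\begin{proof}
Conjugation by $\exp(ith)$ fixes $h$ and multiplies $e$ by a phase. So the span of $C_\cO$ contains $(h,0)$ and $(0,\mathbb Ce)$, and it equals $\cV$ because the adjoint representation is irreducible. The Haar average of $C_\cO$ is zero, so a linear form that is nonnegative on $C_\cO$ vanishes. Thus $0$ is interior to the convex hull of $C_\cO$, which proves the first claim.

Take a basis of $\cV$ in $C_\cO$, and write minus its sum as a positive combination of elements of $C_\cO$. This gives a finite spanning family with a strictly positive linear relation. Every uniformly small smooth map to $\cV$ is a combination of this family with small, smooth, nonnegative coefficients.

Now approximate $\mu$ uniformly by $\sum_i\chi_i\,\mu(z_i)$, with $\chi_i$ a fine partition of unity. Decompose each $\mu(z_i)$ optimally, and treat the remainder as just described. The enlarged family again has a strictly positive relation. Adding a small multiple of it makes every coefficient positive.
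\end{proof}

We apply the lemma to $\mu(x)$. In the rest of this section, constants may depend on $x$, on this decomposition and on Lebesgue exponents, but not on $n$.

\subsection*{The approximate solution}

Choose points $\zeta_1,\dots,\zeta_J\in T$ and $r_0<1$ such that the closed discs of radius $r_0$ about them are embedded and disjoint. Put $D_j=\{p\in T:np=\zeta_j\}$ and $D=\bigcup_j D_j$, so that $|D|=Jn^2$. The discs $B_p$ of radius $r_0/n$ about the points $p\in D$ are disjoint.

Fix a smooth function $\ell\ge0$ on $\mathbb C\setminus\{0\}$ that equals $-\log|z|$ for $|z|\le r_0/2$ and vanishes for $|z|\ge r_0$. Then $-\frac2\pi\pd\pb\ell=\delta_0-\beta$, with $\beta$ smooth and $\int\beta=1$. Let $\Gamma\le0$ be the Green function of $T$, with $2\pd\pb\Gamma=\delta_0-1$. Let $\beta_j$ and $\Gamma_j$ be the translates of $\beta$ and $\Gamma$ to $\zeta_j$. Let $\Theta_j$ be a smooth real solution of $2\pd\pb\Theta_j=1-\beta_j$. For a function $f$ on $T$ we write $f^{(n)}(z)=n^{-2}f(nz)$.

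Set
\[
a_n=a+\sum_j\rho_j\,\pb\Theta_j^{(n)}\,h_j .
\]
Then $a_n=a+O(1/n)$ uniformly, and $a_n$ is bounded in $C^1$. By \eqref{dec},
\begin{equation}\label{mr}
\mu_R(a_n,\phi)=-\sum_j\rho_j(z)\beta_j(nz)h_j+O(1/n).
\end{equation}

For a $J$-tuple $\eta$ of smooth real functions put $Z(\eta)=2\sum_j\eta_j\,\pd\Gamma_j^{(n)}e_j$. Then
\[
(\pb+\ad a_n)Z(\eta)=n^{-2}\sum_j\sum_{p\in D_j}\eta_j(p)e_j\delta_p-\sum_j\eta_je_j+Z'(\eta),
\]
where $Z'(\eta)=2\sum_j\pd\Gamma_j^{(n)}\,(\pb\eta_j\,e_j+\eta_j[a_n,e_j])$. Since $\|\Gamma_j^{(n)}\|_8=O(n^{-2})$, the norm of $Z'(\eta)$ in $W^{-1,8}$ is at most $Cn^{-2}\|\eta\|_{C^2}$.

The elliptic operator $\pb+\ad a:L^8\to W^{-1,8}$ has a finite-dimensional cokernel, represented by smooth functions. The $e_j$ span $\slN$ over $\mathbb R$. So there is a finite-dimensional space $K$ of tuples such that
\[
L^8\oplus K\to W^{-1,8},\qquad(\omega,\eta)\mapsto(\pb+\ad a)\omega-\sum_j\eta_je_j
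\]
has a bounded right inverse. The left side of
\[
(\pb+\ad a_n)\omega-\sum_j\eta_je_j+Z'(\eta)=-[a_n-a,\phi]-Z'(\rho)
\]
is an $O(1/n)$ perturbation of this operator, and the right side is $O(1/n)$. For large $n$ a Neumann series gives a solution with $\|\omega\|_8+\|\eta\|_{C^2}=O(1/n)$. The function $\phi_n=\phi+Z(\rho+\eta)+\omega$ then satisfies
\begin{equation}\label{mc}
\pb\phi_n+[a_n,\phi_n]=\pi\sum_j\sum_{p\in D_j}\kappa_pe_j\delta_p,\qquad
\pi\kappa_p=\frac{(\rho_j+\eta_j)(p)}{n^2}>0 .
\end{equation}
Thus $\phi_n$ is meromorphic for $\pb+a_n$, with residues $\kappa_pe_j\in\cO$.

On $B_p$, for $p\in D_j$, write $(h,e)=(h_j,e_j)$ and put
\[
L=1+2\kappa_p\,\ell(n(z-p)),\qquad w=-\tfrac12\log L,\qquad g=\exp(wh).
\]
Outside the discs put $L=1$, $w=0$ and $g=1$. Our approximate solution is
\[
x_n=(\tilde a,\tilde\phi)=g\cdot(a_n,\phi_n).
\]

\begin{lemma}
On $T\setminus D$ we have $\mu_C(x_n)=0$, and $\|\mu_R(x_n)\|_{6/5}=O(1/n)$. The fields $x_n$ are bounded in $L^2$, and $\|x_n-x\|_q=O(1/n)$ for $q<2$. Moreover
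\begin{equation}\label{en}
\|\tilde\phi\|_2^2\longrightarrow\|\phi\|_2^2+|e|^2\int_T\sum_j\rho_j .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mc}. Since $\kappa_p=O(n^{-2})$, scaling gives
\[
\|L^k-1\|_q=O(n^{-2})\quad(k\in\mathbb R,\ q<\infty),\qquad \|\pd L\|_q=O(1/n)\quad(q<2).
\]
The eigenvalues of $\ad h$ lie in $[-2(N-1),2(N-1)]$. Hence $\Ad g-1$ has norm at most $L^{N-1}-1$. Also $\Ad(g)e=e/L$.

On $B_p$, both $Z(\rho+\eta)$ and $-\pd L\,e$ equal $\kappa_pe/(z-p)+O(1/n)$. Outside the discs both are $O(1/n)$. Since $2\pd w=-\pd L/L$, we obtain
\begin{equation}\label{form}
\tilde a=b-\pb w\,h,\qquad \tilde\phi=\phi+2\,\pd w\,e+R,\qquad \|b-a\|_6+\|R\|_6=O(1/n),
\end{equation}
where $b=\Ad(g)a_n$. This gives the estimate on $x_n-x$.

On $B_p\setminus\{p\}$ we have $\pd\pb L=\pi\kappa_pn^2\beta_j(nz)$, and $L=1+O(n^{-2})$ where this term is nonzero. Therefore
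\begin{equation}\label{liou}
2\pd\pb w=4|\pd w|^2-\rho_j(z)\beta_j(nz)+O(1/n).
\end{equation}
Using $\pd b=\Ad(g)\pd a_n+\pd w\,[h,b]$, $[e,e^*]=h$ and \eqref{form}, we find
\[
\mu_R(x_n)=\mu_R(a_n,\phi)+\big(4|\pd w|^2-2\pd\pb w\big)h+\text{error},
\]
with
\[
|\text{error}|\le C\big(L^{2N}-1+L^N|\pd L|+|R|+|R|^2+|\pd L|\,|R|\big).
\]
The main terms cancel up to $O(1/n)$, by \eqref{mr} and \eqref{liou}. The error is $O(1/n)$ in $L^{6/5}$ by H\"older's inequality, with $\pd L$ estimated in $L^{3/2}$.

Finally, with $t=-\log(n|z-p|)$,
\[
\int_{B_p}4|\pd w|^2=2\pi\int_{\log(2/r_0)}^\infty\frac{\kappa_p^2\,dt}{(1+2\kappa_pt)^2}+O(\kappa_p^2)=\pi\kappa_p+O(\kappa_p^2).
\]
Summing over $p$ gives $\|2\pd w\|_2^2\to\int\sum_j\rho_j$. As $\pd w\to0$ in $L^1$, the $L^2$ bound and \eqref{en} follow from \eqref{form}.
\end{proof}

\subsection*{The exact solution}

Let $\nabla$ and $\nb$ now be the covariant derivatives of $x_n$ on endomorphisms, and put $\cD_n\xi=(\nb\xi,[\tilde\phi,\xi])$. The next lemma says that the punctures remove every approximate symmetry, even when $x$ is reducible.

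\begin{lemma}
Let $\xi_n\in H^1(T)$ be traceless and Hermitian, with $|\xi_n|\le1$. If $\|\cD_n\xi_n\|_2\to0$ along a sequence $n\to\infty$, then $\xi_n\to0$ in $L^2$ along that sequence.
\end{lemma}

\begin{proof}
We have $\nabla\xi_n=(\nb\xi_n)^*$, and $\tilde a$ is bounded in $L^2$. So $\xi_n$ is bounded in $H^1$, and we may assume that $\xi_n\to\xi$ in $L^2$.

Let $w_j$ equal $w$ on the discs about $D_j$ and $0$ elsewhere. Its gradient is bounded in $L^2$ and tends to zero in $L^{3/2}$. For smooth $f$ we therefore have
\[
\int f\,(\pd w_j\,\nb\xi_n+\pb w_j\,\nabla\xi_n)\to0 .
\]
The connection enters this expression through
\[
\pd w_j\,\tilde a-\pb w_j\,\tilde a^*=\pd w_j\,b-\pb w_j\,b^*,
\]
which tends to zero in $L^1$. Integrating the remaining terms by parts gives $\int f\xi_n\,\pd\pb w_j\to0$. There is no contribution from the punctures, because $w_j\in H^1$, its Laplacian off $D$ is integrable, and $\xi_n\in H^1\cap L^\infty$. Since $\beta_j(nz)$ tends weakly to $1$, equation \eqref{liou} yields
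\[
\int4|\pd w_j|^2f\,\xi_n\longrightarrow\int\rho_jf\,\xi .
\]
We also have $\int 2f\,\pb w_j\,[\tilde\phi,\xi_n]\to0$. By \eqref{form} this means $[e_j,\int\rho_jf\xi]=0$. So $\xi$ commutes with every $e_j$, and hence $\xi=0$.
\end{proof}

We use Donaldson's solution of the Dirichlet problem (\cite{Do}; see also \cite[\S2]{LM}). It states that, for a Higgs bundle on a compact connected Riemann surface with nonempty smooth boundary, each smooth Hermitian metric on the boundary extends to a unique harmonic metric, smooth up to the boundary.

Remove from $T$ the discs of radius $t<r_0/n$ about $D$. On what remains, the theorem gives a Hermitian matrix function $s$, zero on the boundary, with $\mu_R(\exp(s/2)\cdot x_n)=0$. Its trace is harmonic, so it vanishes. We extend $s$ by zero and put $m=\sup|s|$. With $H=\exp s$ the equation reads
\begin{equation}\label{H}
\nb(H^{-1}\nabla H)=\mu_R(x_n)+[\tilde\phi,H^{-1}\tilde\phi^*H-\tilde\phi^*].
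\end{equation}
Multiply by $s$ and take the trace in an orthonormal eigenbasis of $s$, with eigenvalues $s_i$. This gives the identity of Donaldson and Simpson \cite{S1},
\begin{equation}\label{DS}
\tfrac12\pd\pb|s|^2=\tr\big(s\,\mu_R(x_n)\big)+\sum_{i,j}\Upsilon(s_i-s_j)\big(|(\nb s)_{ij}|^2+|[\tilde\phi,s]_{ij}|^2\big),
\end{equation}
where $\Upsilon(u)=(\exp u-1)/u\ge1/(1+|u|)$ and $\Upsilon(0)=1$. The gradient of $|s|^2$ vanishes on the boundary. Integrating and using Lemma 2, we get
\begin{equation}\label{e1}
\|\cD_ns\|_2^2\le C\,m(1+2m)/n .
\end{equation}

For $\gamma>0$ the function $f=(|s|^2+\gamma^2)^{1/2}$ is $C^{1,1}$ on $T$. It satisfies $|\pb f|^2\le\sum_i|(\nb s)_{ii}|^2$, so \eqref{DS} gives $\pd\pb f\ge-|\mu_R(x_n)|$. Since $\Gamma\le0$,
\[
f=\int_T f+\Gamma*(2\pd\pb f)\le\int_T f+2\|\Gamma\|_6\,\|\mu_R(x_n)\|_{6/5}.
\]
Letting $\gamma\to0$ we obtain
\begin{equation}\label{e2}
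m\le\|s\|_1+C/n .
\end{equation}

We claim that $m\le C/n$ for all large $n$, uniformly in $t$. The argument is a normalization in the manner of Uhlenbeck and Yau \cite{UY}. If the claim fails, there is a sequence with $n\to\infty$ and $nm\to\infty$. By \eqref{e1}, $\xi_n=s/m$ satisfies $\|\cD_n\xi_n\|_2\to0$, so $\|\xi_n\|_1\to0$ by Lemma 3. But \eqref{e2} gives $1\le\|\xi_n\|_1+C/(nm)$, a contradiction. Hence
\begin{equation}\label{e3}
\sup|s|+\|\cD_ns\|_2\le C/n .
\end{equation}

Now fix $n$ and let $t\to0$. On compact subsets of $T\setminus D$, the function $H^{-1}\nabla H$ is bounded in $L^2$ and the right side of \eqref{H} is uniformly bounded. Interior estimates for $\pb$, applied repeatedly, bound all derivatives of $H$. A subsequence therefore converges to a smooth solution on $T\setminus D$ that satisfies \eqref{e3}.

Put $G=\exp(s/2)$ and $y_n=G\cdot x_n$. Then $y_n-x_n=-(\cD_nG)G^{-1}$, so
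\begin{equation}\label{close}
\|y_n-x_n\|_2\le C/n .
\end{equation}
Thus $y_n$ satisfies (a), and it satisfies (b) with the transformation $Gg$. The bounds of Theorem 1 follow from Lemma 2.

Suppose that $y_n$ were reducible for infinitely many $n$. A parallel endomorphism $\xi_n$ has constant norm, which we take to be $1$. It lies in $H^1(T)$ because $y_n\in L^2$. By \eqref{close}, $\|\cD_n\xi_n\|_2\to0$, contrary to Lemma 3.

\subsection*{The rate}

It remains to prove the lower bound in Theorem 1. Choose a square in $T$ on which some real linear form takes values at least $1$ on $\mu_C(x)$. Let $y=(a',\phi')$ solve $\mu=0$ away from $k$ points. We may assume that $\|y-x\|_1\le k^{-1/2}$.

Divide the square into $\lceil2\sqrt k\rceil^2$ equal open squares, whose side $d$ is comparable to $k^{-1/2}$. At least $2k$ of these squares $Q$ contain no puncture and satisfy $\int_Q|y-x|\le k^{-3/2}$. On such a square the mean of $|\phi'|$ is bounded. Hitchin's equations give
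\[
\pd\pb|\phi'|^2=|\nabla\phi'|^2+|[\phi',\phi'^*]|^2,\qquad \big|\pd|\phi'|^2\big|\le|\nabla\phi'|\,|\phi'|,
\]
with $\nabla$ the connection of $y$. So $|\phi'|$ is subharmonic, and $|\phi'|\le C$ on the concentric square of half the side.

Test the identity
\[
\mu_C(x)=\pb(\phi-\phi')+[a,\phi-\phi']+[a-a',\phi']
\]
against a bump function of width comparable to $d$, supported in that smaller square. This gives $d^2\le Cd^{-1}\int_Q|y-x|$. Summing over the $2k$ squares gives $\|y-x\|_1\ge c\,kd^3\ge c'k^{-1/2}$. The proof of Theorem 1 is complete.

\section{The energy of the limit}

In this section we determine how much energy is lost in the weak limit. The natural gauge invariant energy is Hitchin's function $\|\phi\|_2^2$, which generates the circle action on the hyper-K\"ahler quotient \cite{Hi}. For a smooth field $x$, define
\[
\mathcal E(x)=\inf\ \liminf_{k\to\infty}\|\phi_k\|_2^2 ,
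\]
where the infimum is over all sequences of confining fields $(a_k,\phi_k)$, of any types, that tend to $x$ in $L^1$.

Let $\sigma$ be the function $\sigma_\cO$ for the orbit of rank one. In this case $|e|=1$, and $C_\cO$ consists of the pairs
\[
c(u,v)=(vv^*-uu^*,\;uv^*),\qquad u,v\in\mathbb C^N\ \text{orthonormal}.
\]
For a Hermitian matrix $\mu_R$ and a matrix $\mu_C$, not necessarily traceless, put
\[
\hat\mu=\begin{pmatrix}\mu_R/2&\mu_C^*\\ \mu_C&-\mu_R/2\end{pmatrix},\qquad
\tau(\mu)=\min\{\tr W:\ W=W^*,\ (W\oplus W)+\hat\mu\ge0\}.
\]
The function $\tau$ is finite and sublinear, hence Lipschitz. It is invariant under unitary conjugation.

\begin{theorem}
For every $N\ge2$ and every smooth field $x=(a,\phi)$,
\begin{equation}\label{main}
\int_T\tau(\mu(x))\ \le\ \mathcal E(x)-\|\phi\|_2^2\ \le\ \int_T\sigma(\mu(x))\ \le\ \sqrt2\int_T\tau(\mu(x)).
\end{equation}
The first two inequalities are equalities if $N=2$ or if $\mu_C(x)=0$. In these cases
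\begin{align*}
\mathcal E(x)&=\int_T\big(|\phi|^2-2\lambda_{\min}(\hat\mu)\big)&&(N=2),\\
\mathcal E(x)&=\int_T\big(|\phi|^2+\tfrac12|\mu_R|_{\rm tr}\big)&&(\mu_C=0),
\end{align*}
where $\lambda_{\min}$ denotes the lowest eigenvalue. The lower bound also holds if all $L^2$ distributional solutions of $\mu=0$ are admitted in the definition of $\mathcal E$.
\end{theorem}

The middle inequality follows from \eqref{dec}, \eqref{en} and \eqref{close}, since $\epsilon$ is arbitrary. We next compare $\sigma$ with $\tau$, and then prove the lower bound.

\subsection*{The two convex functions}

For $\mu=c(u,v)$ and $W=(uu^*+vv^*)/2$, the matrix $(W\oplus W)+\hat\mu$ is $\binom vu\binom vu^*$. By sublinearity, $\tau\le\sigma$ on $\cV$.

A traceless Hermitian matrix $X$ is a nonnegative combination of matrices $vv^*-uu^*$, with $u,v$ orthonormal eigenvectors and total coefficient $|X|_{\rm tr}/2$. Averaging $c(u,v)$ and $c(-u,v)$ gives $\sigma(X,0)\le|X|_{\rm tr}/2$. Conversely, $W\ge\pm X/2$ forces $\tr W\ge|X|_{\rm tr}/2$. Hence
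\begin{equation}\label{real}
\sigma(X,0)=\tau(X,0)=|X|_{\rm tr}/2 .
\end{equation}

For general $\mu\in\cV$, take an optimal $W$ and write
\begin{equation}\label{rank1}
(W\oplus W)+\hat\mu=\sum_i\binom{v_i}{u_i}\binom{v_i}{u_i}^{*}.
\end{equation}
Then $\mu_R=\sum_i(v_iv_i^*-u_iu_i^*)$, $\mu_C=\sum_iu_iv_i^*$ and $2\tau(\mu)=\sum_i(|u_i|^2+|v_i|^2)$. The matrix $(v_i^*u_j)_{ij}$ has trace $\tr\mu_C=0$. Every traceless matrix is unitarily similar to one with zero diagonal \cite{Fi}. After a unitary recombination of the vectors in \eqref{rank1}, we may therefore assume $u_i\perp v_i$ for all $i$. It follows that
\[
\mu=\sum_i|u_i||v_i|\;c\Big(\frac{u_i}{|u_i|},\frac{v_i}{|v_i|}\Big)+(X,0),\qquad
|X|_{\rm tr}\le\sum_i\big||u_i|^2-|v_i|^2\big| ,
\]
where terms with $|u_i||v_i|=0$ are omitted from the first sum. By \eqref{real},
\[
\sigma(\mu)\le\sum_i\Big(|u_i||v_i|+\tfrac12\big||u_i|^2-|v_i|^2\big|\Big)\le\sqrt2\,\tau(\mu).
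\]

Now let $N=2$. Let $\iota(v)=(\bar v_2,-\bar v_1)$ be the quaternionic structure of $\mathbb C^2$. For traceless $X$ it satisfies $\iota X\iota^{-1}=-X^*$. So the antiunitary involution $(v,u)\mapsto(-\iota u,\iota v)$ commutes with $\hat\mu$, and it replaces $W$ by $\tr W-W$. Averaging, we may take $W$ scalar, which gives $\tau=-2\lambda_{\min}(\hat\mu)$. The vectors in \eqref{rank1} can then be chosen fixed by the involution, that is, with $u_i=\iota v_i$. Thus $u_i\perp v_i$ and $|u_i|=|v_i|$, so $X=0$ and $\sigma=\tau$. This step is a form of the known spectral description of the convex hull of $SO(3)$ \cite{SPW}.

\subsection*{The trial frame}

The difficulty in the lower bound is that $\|\phi_k\|_2$ does not control $\|a_k\|_2$, while $\mu_C$ contains the product $[a_k,\phi_k]$. We get around this with a frame whose covariant energy is bounded by the Higgs energy alone, with the sharp constant. Scalar trial functions built from a potential for the curvature are familiar for magnetic Laplacians \cite{EKP,CLPS}.

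Given a field and an $N\times N$ matrix function $F$, put
\[
X_1=(\pb+a)F,\quad X_2=(\pd-a^*)F,\quad X_3=\phi F,\quad X_4=\phi^*F,
\]
and $S(F)=\frac12\sum_i|X_i|^2$.

\begin{lemma}
Let $(a,\phi)$ be smooth on a closed disc $B$, and let $0<\theta<1$. There is a smooth $F$ with $F^*F\le1$ on $B$ and $F^*F=\theta$ on $\pd B$, such that
\[
\int_BS(F)\le\int_B\big(|\phi|^2+\tfrac12|\mu_R|_{\rm tr}\big).
\]
\end{lemma}

\begin{proof}
Donaldson's theorem, with zero Higgs field, makes the connection flat by a transformation equal to $1$ on $\pd B$. A flat unitary connection on a disc is trivial. Hence $a=-\pb g\,g^{-1}$ for some smooth $g$ that is unitary on $\pd B$. With $H=g^*g$ we have, as operators,
\[
\nb=g\,\pb\,g^{-1},\qquad \nabla=(g^*)^{-1}\pd\,g^*,\qquad [\nabla,\nb]=-g\,\pb(H^{-1}\pd H)\,g^{-1}.
\]
Define $\nu>0$ by $\theta=2^{-2/\nu}$. For $t>0$ put
\[
P(t)=(1+t^\nu)^{-1/\nu},\qquad M(t)=tP(t)=P(1/t),\qquad Q=M-P .
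\]
Both $P$ and $M$ take values in $(0,1)$, so $MP+|Q|\le1$. Also $Q(1)=0$ and $M'=(1+t^\nu)^{-1-1/\nu}\in(0,1)$. We write $M[t,t']$ for the divided difference of $M$, and likewise for $P$ and $Q$. Then $M[t,t']$ and $-tt'P[t,t']=M[1/t,1/t']$ both lie in $[0,1]$. Consequently
\begin{equation}\label{dd}
tt'\,P[t,t']^2+M[t,t']^2\le Q[t,t'] .
\end{equation}

Take $F=gP(H)$. Then $F^*F=(MP)(H)$ has the required properties, and $FF^*=(MP)(gg^*)$. We have $X_1=g\,\pb P(H)$ and $X_2=(g^*)^{-1}\pd M(H)$. In an orthonormal eigenbasis of $H$, with eigenvalues $t_i$, inequality \eqref{dd} gives
\begin{align*}
|X_1|^2+|X_2|^2&=\sum_{i,j}\big(t_iP[t_i,t_j]^2+t_j^{-1}M[t_i,t_j]^2\big)|(\pb H)_{ij}|^2\\
&\le\sum_{i,j}t_j^{-1}Q[t_i,t_j]\,|(\pb H)_{ij}|^2=\tr\big(\pb Q(H)\,H^{-1}\pd H\big).
\end{align*}
Since $Q(H)=0$ on $\pd B$, the integral of the right side equals
\[
\int_B\tr\big(Q(gg^*)\,[\nabla,\nb]\big)=\int_B\tr\big(Q(gg^*)(\mu_R-[\phi,\phi^*])\big).
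\]
Now add $|X_3|^2+|X_4|^2=\tr\big(FF^*(\phi^*\phi+\phi\phi^*)\big)$. With all functions evaluated at $gg^*$, we get
\[
2\int_BS(F)\le\int_B\tr\big(Q\mu_R+(MP-Q)\phi\phi^*+(MP+Q)\phi^*\phi\big).
\]
The lemma follows from $|Q|\le1$ and $MP\pm Q\le1$.
\end{proof}

\subsection*{The lower bound}

Let $L^2$ distributional solutions of $\mu=0$ tend to $x$ in $L^1$, with Higgs energies tending to $E<\infty$. The map $\mu$ is the sum of a linear operator with constant coefficients and a pointwise quadratic term. So the mollifications of an $L^2$ solution have $\mu\to0$ in $L^1$. We may thus replace the sequence by smooth fields $x_k=(a_k,\phi_k)$ with
\[
x_k\to x\ \text{ in }L^1,\qquad\|\mu(x_k)\|_1\to0,\qquad\|\phi_k\|_2^2\to E .
\]

Fix $\theta$ and a disc $B$ of radius at most $r$. Let $F_k$ be the frame of Lemma 4 for $x_k$. The associated $X_{i,k}$ are bounded in $L^2(B)$, so $F_k$ is bounded in $W^{1,1}\cap L^\infty$. Along a subsequence, $F_k\to F$ almost everywhere and $X_{i,k}\rightharpoonup X_i$ in $L^2$. Because $x_k\to x$ in $L^1$, the $X_i$ are those defined by $x$ and $F$. In particular $F\in H^1(B)$.

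The Leibniz rule gives the Weitzenb\"ock identities
\begin{align*}
X_1^*X_1+X_3^*X_3-X_2^*X_2-X_4^*X_4&=\pd(F^*X_1)-\pb(F^*X_2)-F^*\mu_RF,\\
X_4^*X_1+X_2^*X_3&=\pb(F^*X_3)-F^*\mu_CF .
\end{align*}
They hold for each pair $(x_k,F_k)$, and they hold for $(x,F)$ in the sense of distributions. The derivative terms pass to the limit, since $F_k^*X_{i,k}\rightharpoonup F^*X_i$. The terms containing $\mu(x_k)$ tend to zero in $L^1$.

Put
\[
Y=\begin{pmatrix}X_1&X_4\\X_3&X_2\end{pmatrix},
\]
and define $Y_k$ in the same way, so that $|Y_k|^2=2S(F_k)$. We consider its defect measure, as in \cite{DM}. Along a further subsequence, $(Y_k-Y)^*(Y_k-Y)$ converges weakly in the interior of $B$ to a positive matrix-valued measure. This measure is also the limit of $Y_k^*Y_k-Y^*Y$. Let $W$ be half the sum of its two diagonal blocks. By the two identities, the measure equals
\[
\begin{pmatrix}W+F^*\mu_RF/2&F^*\mu_C^*F\\F^*\mu_CF&W-F^*\mu_RF/2\end{pmatrix},\qquad\mu=\mu(x).
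\]
Its absolutely continuous and singular parts are both positive. By the definition of $\tau$, the mass of $\tr W$ is therefore at least $\int_B\tau(F^*\mu F)$. Since $\tr W$ is the limit of $S(F_k)-S(F)$, Lemma 4 gives
\begin{equation}\label{loc}
\liminf_k\int_B|\phi_k|^2\ge\int_B\Big(\tfrac12|\phi F|^2+\tfrac12|\phi^*F|^2+\tau(F^*\mu F)\Big).
\end{equation}

The integrand on the right is Lipschitz in $F$ on the set $F^*F\le1$. It equals $|\phi|^2+\tau(\mu)$ when $F$ is unitary. The distance from $F$ to $U(N)$ is at most $|1-F^*F|$. Moreover
\[
\pb(F_k^*F_k)=X_{2,k}^*F_k+F_k^*X_{1,k},
\]
and $F_k^*F_k-\theta$ is Hermitian and vanishes on $\pd B$. Poincar\'e's inequality gives
\begin{equation}\label{poin}
\int_B|F_k^*F_k-\theta|^2\le Cr^2\int_BS(F_k).
\end{equation}

Apply this argument, along a common subsequence, to finitely many disjoint discs of radius at most $r$, with union $U$. Summing \eqref{loc} and \eqref{poin} over the discs, we obtain
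\[
E\ge\int_U\big(|\phi|^2+\tau(\mu)\big)-C\big(r\sqrt E+1-\theta\big),
\]
where $C$ depends only on $x$ and $N$. By Vitali's covering theorem, $U$ can be chosen with measure arbitrarily close to $1$. Letting $r\to0$ and $\theta\to1$ proves the first inequality in \eqref{main}, and with it Theorem 2.

\section{Conclusions}

The nilpotent locus of \cite{B2} is dense for every $N\ge2$, and so is its part with zero weights and a single Jordan type. Every smooth field is a limit of irreducible solutions whose spectral covers have no parabolic points.

The same holds on the four-torus $T\times T'$. Simple functions are dense in $L^q(T';L^q(T))$, so fiberwise confining fields are dense in $L^q(T\times T')$ for $q<2$. Every Borel probability measure on this space is then a weak limit of finitely supported measures carried by such fields. Hence localization on the confining branch restricts the fields at each fixed divisor, but by itself it places no restriction on the limit in this topology.

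What survives the limit is the energy. A smooth field with $\mu\not\equiv0$ can be reached only at a strictly positive extra cost, which is homogeneous of degree one in the moment maps. Residues of rank one achieve the optimal cost for $SU(2)$, and for all $N$ when the Higgs field is holomorphic. For $N\ge3$ and $\mu_C\not\equiv0$ we have determined the cost only within the factor $\sqrt2$, uniformly in $N$. Its exact value in that case remains open.

\end{document}
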